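\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newcommand{\Ne}{N_{\mathrm{e}}}
\newcommand{\LP}{\bar{L}_P}
\newcommand{\kl}{\,\|\,}

\title{A short proof of consistency for stochastic blockmodels\\ with many classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Choi, Wolfe and Airoldi that maximum likelihood fitting of a stochastic blockmodel misclassifies a vanishing fraction of the $N$ nodes of a network, even with order $N^{1/2}$ classes and poly-logarithmic average degree. Uniform convergence of the log-likelihood follows from one exponential moment calculation for signed edge counts. Misclassified nodes are then counted by comparing each node with the best-fitted member of its estimated class. The proof is self-contained, needs no bounds on the edge probabilities, and yields a rate of convergence under growth conditions weaker than the original ones.
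\end{abstract}

\section{Introduction}

A large network is often summarized by sorting its nodes into groups with similar patterns of connection. The stochastic blockmodel of \citet{holland1983} makes this a problem of estimation: each of $N$ nodes carries one of $K$ unobserved labels, and the labels of two nodes determine the chance that they are linked. \citet{bickel2009} studied recovery of the labels by maximum likelihood for fixed $K$. \citet[Theorems~2 and~3]{choi2012} showed that, under identifiability conditions, all but a vanishing fraction are recovered when $K=O(N^{1/2})$ and the average degree is $\omega\{(\log N)^{3+\delta}\}$ for some $\delta>0$.

Their proof has two parts. The first splits the error in the maximized log-likelihood into a divergence between block averages, treated by the method of types, and a remainder, treated by Bernstein's inequality. The second pairs off wrongly grouped nodes, extends the pairs to triples, uses the triples to refine a partition of the edge probabilities, and shows that refinement increases the expected log-likelihood.

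In this note we replace both parts by direct arguments. For the first, any blockmodel parameter can be moved away from $0$ and $1$ at a cost of at most one unit of log-likelihood. The error is then a linear function on a cube, so only the vertices of the cube matter, and block averages never enter. For the second, two nodes that are wrongly grouped together cannot both be fitted well. Applying this to the best-fitted node of each estimated class counts the errors without any pairing or refinement.

Later work at this level of generality has, to our knowledge, kept the original scheme. \citet{rohe2014} adapt both parts to a regularized estimator. \citet{zhao2020} gives a substitute for the Bernstein step, designed to remove its restriction on the edge probabilities. Sharper results are known under further assumptions: \citet{gaucher2021} bound the risk of a likelihood estimator confined to a prescribed range of probabilities, and \citet{cerqueira2023} reach the optimal degree conditions when the probabilities are proportional to a fixed positive matrix and the fitted classes are constrained to be large.

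Our ingredients have precedents. The closest is \citet[\S\,4]{choi2014}, who use linearity in the log-odds and a supremum over a cube for dense arrays with fixed $K$; their bound carries the largest fitted log-odds as a factor. We control that factor by a form of Laplace's classical smoothing. Enumerating sign patterns is the usual way to bound a cut norm \citep[e.g.,][]{guedon2016}, and we bound the expected maximum in the textbook manner \citep[\S\,2.5]{boucheron2013}. The comparison of two wrongly grouped nodes through a third class is due to \citet{choi2012}, while charging each error to a badly fitted row is familiar from analyses of $k$-means in spectral clustering \citep{rohe2011,lei2015}. No result from these works is assumed below.

\section{Statement of results}

\subsection{Problem formulation and notation}

Let $N\ge2$, and let $A_{ij}$ $(1\le i<j\le N)$ be independent $\operatorname{Bernoulli}(P_{ij})$ edge indicators, with arbitrary $P_{ij}=P_{ji}\in[0,1]$. Write $M=\sum_{i<j}P_{ij}$. For a class assignment $z\in\{1,\ldots,K\}^N$ and a symmetric matrix $\theta\in[0,1]^{K\times K}$, the blockmodel log-likelihood is
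\[
L(A;z,\theta)=\sum_{i<j}\bigl\{A_{ij}\log\theta_{z_iz_j}+(1-A_{ij})\log(1-\theta_{z_iz_j})\bigr\},
\]
with $0\log0=0$. Replacing $A$ by $P$ gives its expectation $\LP(z,\theta)$. The suprema of these functions over $\theta$ are finite, and are denoted by $L(A;z)$ and $\LP(z)$. Let $\hat z$ be any maximizer of $L(A;z)$, and put
\[
\Delta=\max_z|L(A;z)-\LP(z)|.
\]

The data follow a $K$-class blockmodel with parameters $(\bar z,\bar\theta)$ if $P_{ij}=\bar\theta_{\bar z_i\bar z_j}$ for all $i\ne j$. Let $D(p\kl q)=p\log(p/q)+(1-p)\log\{(1-p)/(1-q)\}\in[0,\infty]$ be the Bernoulli Kullback--Leibler divergence. Since $D\ge0$, the true parameters of a blockmodel maximize $\LP$, and
\begin{equation}\label{eq:gap}
\LP(\bar z)-\LP(z,\theta)=\sum_{i<j}D(P_{ij}\kl\theta_{z_iz_j})\ge0.
\end{equation}

\subsection{Fitting $K$ classes to arbitrary independent Bernoulli trials}

Our first result requires no block structure in $P$.

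\begin{theorem}\label{thm:unif}
Let $H=N\log K+K^2$. If $M\ge H$, then
\[
E(\Delta)\le1+4(HM)^{1/2}\log N.
\]
Hence $\Delta=o_P(M)$ whenever $M=\omega\{H(\log N)^2\}$, and in particular whenever $K=O(N^{1/2})$ and $M=\omega\{N(\log N)^3\}$.
\end{theorem}

This contains Theorem~2 of \citet{choi2012}, which has exponent $3+\delta$ in place of $3$ and also assumes $N^{-2}\le P_{ij}\le1-N^{-2}$. Their Theorem~1, a confidence bound for block averages that serves as a step in their proof, is neither used nor reproved here.

\subsection{Fitting $K$ classes under a correctly specified blockmodel}

Suppose now that the data follow a blockmodel $(\bar z,\bar\theta)$. We take $K\ge2$, as there is nothing to classify otherwise. Following \citet{choi2012}, we count a node as misclassified if it lies outside the most frequent true class within its fitted class:
\[
\Ne(z)=N-\sum_{a=1}^K\max_b\,\bigl|\{i:z_i=a,\ \bar z_i=b\}\bigr|.
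\]
Requiring an absolute majority instead would at most double this count. Let $m$ be the size of the smallest true class, and measure the separation of the classes by
\[
\gamma=\min_{a\ne b}\max_cJ(\bar\theta_{ac},\bar\theta_{bc}),\qquad
J(p,q)=D\Bigl(p\,\Big\|\,\frac{p+q}2\Bigr)+D\Bigl(q\,\Big\|\,\frac{p+q}2\Bigr).
\]
Our second result is deterministic, and puts a price on each misclassified node.

\begin{theorem}\label{thm:count}
For every class assignment $z$,
\[
\LP(\bar z)-\LP(z)\ge\tfrac14(m-1)\,\gamma\,\Ne(z).
\]
\end{theorem}

The consistency theorem follows at once from these two inequalities.

\begin{theorem}[\citealp{choi2012}]\label{thm:main}
Consider a sequence of $K$-class blockmodels for which $\Delta=o_P(M)$; by Theorem~\ref{thm:unif}, it suffices that $K=O(N^{1/2})$ and $M=\omega\{N(\log N)^3\}$. Then
\[
\LP(\bar z)-\LP(\hat z)=o_P(M).
\]
Suppose in addition that

\emph{(i)} the class sizes grow, with $m=\Omega(N/K)$;

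\emph{(ii)} the classes are separated, with $\gamma=\Omega(MK/N^2)$.

\noindent Then $\Ne(\hat z)=o_P(N)$.
\end{theorem}

Conditions (i) and (ii) are the original identifiability conditions. Beyond $m=\Omega(N/K)$, the growth in (i) is used only to ensure that eventually $m\ge2$, which is automatic if $K=o(N)$. Under (i), (ii) and $M\ge H$, the proof also gives the rate
\begin{equation}\label{eq:rate}
E\{\Ne(\hat z)/N\}=O\bigl\{(H/M)^{1/2}\log N\bigr\}.
\end{equation}
All three theorems are proved in the Appendix.

\section{Examples}

Two examples illustrate the conditions above. First, $K$ may grow faster than $N^{1/2}$. Take $K\to\infty$ classes of equal size, with edge probability $1/2$ within classes and $1/K$ between them. Then $M$ is of order $N^2/K$ and $\gamma\to J(1/2,0)>0$, so (ii) holds. Theorems~\ref{thm:unif} and~\ref{thm:main} give consistency whenever $K=o\{(N/\log N)^{2/3}\}$.

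Second, the factor $m-1$ in Theorem~\ref{thm:count} cannot be replaced by $m$, and condition (i) must exclude classes of size one. Give each node its own class, let $P_{12}=1$ and all other edge probabilities be zero, and set $\bar\theta_{aa}=1/2$ for every $a$. Then $m=N/K$ and $\gamma\ge J(1/2,0)$, so (ii) holds, and $\Delta=0$ because $A=P$. Yet merging nodes $3,\ldots,N$ into one class also maximizes the likelihood, and makes $N-3$ errors.

\appendix
\section*{Appendix}

\subsection*{Proof of Theorem~\ref{thm:unif}}

\begin{proof}
Let $n=\binom N2$, and define the largest signed edge count
\[
W=\max_{z,\sigma}\sum_{i<j}\sigma_{z_iz_j}(A_{ij}-P_{ij}),
\]
where $\sigma$ ranges over symmetric $K\times K$ matrices with entries $\pm1$. We first show that
\begin{equation}\label{eq:reduce}
\Delta\le1+W\log n.
\end{equation}

Given $z$ and $\theta$, define $\theta'$ by
\[
\theta'_{ab}=\frac{n\theta_{ab}+(1-\theta_{ab})}{n+1},\qquad
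1-\theta'_{ab}=\frac{n(1-\theta_{ab})+\theta_{ab}}{n+1}.
\]
These are at least $n/(n+1)$ times $\theta_{ab}$ and $1-\theta_{ab}$, respectively. Replacing $\theta$ by $\theta'$ therefore lowers each of $L(A;z,\cdot)$ and $\LP(z,\cdot)$ by at most $n\log(1+1/n)\le1$. Both numerators lie in $[1,n]$, so the log-odds $w_{ab}=\log\{\theta'_{ab}/(1-\theta'_{ab})\}$ lie in $[-\log n,\log n]$. A linear function of $(w_{ab})_{a\le b}$ takes its extreme values on this cube at vertices, and so
\[
|L(A;z,\theta')-\LP(z,\theta')|=\Bigl|\sum_{i<j}w_{z_iz_j}(A_{ij}-P_{ij})\Bigr|\le W\log n.
\]
It follows that
\[
L(A;z,\theta)\le1+L(A;z,\theta')\le1+W\log n+\LP(z),
\]
and the same holds with $L$ and $\LP$ interchanged. Taking suprema over $\theta$ proves~\eqref{eq:reduce}.

It remains to bound $E(W)$. For $|u|\le1$, the inequalities $1+x\le e^x$ and $e^u-1-u\le u^2$ give
\[
E\bigl\{e^{u(A_{ij}-P_{ij})}\bigr\}=e^{-uP_{ij}}\{1+P_{ij}(e^u-1)\}\le e^{u^2P_{ij}}.
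\]
There are at most $K^N2^{K^2}\le e^H$ pairs $(z,\sigma)$. By Jensen's inequality and independence, for $0<t\le1$,
\[
e^{tE(W)}\le E(e^{tW})\le\sum_{z,\sigma}\prod_{i<j}E\bigl\{e^{t\sigma_{z_iz_j}(A_{ij}-P_{ij})}\bigr\}\le e^{H+t^2M}.
\]
The choice $t=(H/M)^{1/2}$ yields $E(W)\le2(HM)^{1/2}$. With~\eqref{eq:reduce} and $\log n\le2\log N$, this is the stated bound. The asymptotic claims follow from Markov's inequality and the fact that $H=O(N\log N)$ when $K=O(N^{1/2})$.
\end{proof}

\subsection*{Proofs of Theorems~\ref{thm:count} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Fix $z$ and $\theta$, and define the loss at node $i$ to be
\[
d_i=\sum_{k\ne i}D(P_{ik}\kl\theta_{z_iz_k}).
\]
Suppose that nodes $i$ and $j$ share a fitted class but have different true classes $a$ and $b$. Choose $c$ so that $p=\bar\theta_{ac}$ and $q=\bar\theta_{bc}$ satisfy $J(p,q)\ge\gamma$. True class $c$ contains at most one of $i$ and $j$, and hence at least $m-1$ other nodes $k$. For each such $k$, the pairs $\{i,k\}$ and $\{j,k\}$ receive the same fitted probability $r=\theta_{z_iz_k}$, so $k$ contributes
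\[
D(p\kl r)+D(q\kl r)=J(p,q)+2D\Bigl(\frac{p+q}2\,\Big\|\,r\Bigr)\ge\gamma
\]
to $d_i+d_j$. Thus $d_i+d_j\ge(m-1)\gamma$.

In each nonempty fitted class, take $j$ to be a node of smallest loss. Every node $i$ of that class with $\bar z_i\ne\bar z_j$ then has $d_i\ge(m-1)\gamma/2$. Over all fitted classes there are at least $\Ne(z)$ such nodes, since within each the true class of $j$ is no more frequent than the most frequent one. By~\eqref{eq:gap},
\[
\LP(\bar z)-\LP(z,\theta)=\frac12\sum_{i=1}^Nd_i\ge\tfrac14(m-1)\,\gamma\,\Ne(z).
\]
As $\theta$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:gap} and $L(A;\hat z)\ge L(A;\bar z)$, we have $0\le\LP(\bar z)-\LP(\hat z)\le2\Delta$, which proves the first claim. Under (i), eventually $m-1\ge m/2$, and so (i) and (ii) give $(m-1)\gamma=\Omega(M/N)$. Theorem~\ref{thm:count} now yields
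\[
\frac{\Ne(\hat z)}N\le\frac{8\Delta}{N(m-1)\gamma}\le\frac{C\Delta}M
\]
for a constant $C$ and all large $N$. This proves the second claim, and taking expectations and applying Theorem~\ref{thm:unif} gives~\eqref{eq:rate}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bickel \& Chen(2009)]{bickel2009}
Bickel, P. J. \& Chen, A. (2009). A nonparametric view of network models and Newman--Girvan and other modularities. \emph{Proc. Nat. Acad. Sci.} \textbf{106}, 21068--73.

\bibitem[Boucheron et al.(2013)]{boucheron2013}
Boucheron, S., Lugosi, G. \& Massart, P. (2013). \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press.

\bibitem[Cerqueira \& Leonardi(2023)]{cerqueira2023}
Cerqueira, A. \& Leonardi, F. (2023). Optimal recovery by maximum and integrated conditional likelihood in the general stochastic block model. arXiv:2311.10153.

\bibitem[Choi \& Wolfe(2014)]{choi2014}
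Choi, D. \& Wolfe, P. J. (2014). Co-clustering separately exchangeable network data. \emph{Ann. Statist.} \textbf{42}, 29--63.

\bibitem[Choi et al.(2012)]{choi2012}
Choi, D. S., Wolfe, P. J. \& Airoldi, E. M. (2012). Stochastic blockmodels with a growing number of classes. \emph{Biometrika} \textbf{99}, 273--84. Theorem numbers refer to arXiv:1011.4644.

\bibitem[Gaucher \& Klopp(2019)]{gaucher2021}
Gaucher, S. \& Klopp, O. (2019). Maximum likelihood estimation of sparse networks with missing observations. arXiv:1902.10605.

\bibitem[Gu\'edon \& Vershynin(2016)]{guedon2016}
Gu\'edon, O. \& Vershynin, R. (2016). Community detection in sparse networks via Grothendieck's inequality. \emph{Prob. Theory Rel. Fields} \textbf{165}, 1025--49.

\bibitem[Holland et al.(1983)]{holland1983}
Holland, P. W., Laskey, K. B. \& Leinhardt, S. (1983). Stochastic blockmodels: First steps. \emph{Social Networks} \textbf{5}, 109--37.

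\bibitem[Lei \& Rinaldo(2015)]{lei2015}
Lei, J. \& Rinaldo, A. (2015). Consistency of spectral clustering in stochastic block models. \emph{Ann. Statist.} \textbf{43}, 215--37.

\bibitem[Rohe et al.(2011)]{rohe2011}
Rohe, K., Chatterjee, S. \& Yu, B. (2011). Spectral clustering and the high-dimensional stochastic blockmodel. \emph{Ann. Statist.} \textbf{39}, 1878--915.

\bibitem[Rohe et al.(2014)]{rohe2014}
Rohe, K., Qin, T. \& Fan, H. (2014). The highest dimensional stochastic blockmodel with a regularized estimator. \emph{Statist. Sinica} \textbf{24}, 1771--86. arXiv:1206.2380.

\bibitem[Zhao(2020)]{zhao2020}
Zhao, Y. (2020). A note on new Bernstein-type inequalities for the log-likelihood function of Bernoulli variables. \emph{Statist. Prob. Lett.} \textbf{163}, 108779. arXiv:1909.00250.

\end{thebibliography}

\end{document}
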